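\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}

\newcommand\DT{\operatorname{DT}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\mathrm{id}}
\newcommand\Eb{{\mathbf E}}
\newcommand\Ft{{\widetilde F}}

\begin{document}

\title[Forests and moments of the DT--operator]
{Labelled forests and moments of the quasi--nilpotent DT--operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dykema and Yan that the generating
functions of the renormalized $*$--moments of the $\DT(\delta_0,1)$--operator
are rational, including their description of the numerators and denominators.
Deleting the largest vertex of a labelled forest gives a triangular linear
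system, whose solution is an explicit formula for all of these functions.
\end{abstract}

\maketitle

\section*{Introduction}

Often the easiest way to see that a generating function is rational is to place
it in a finite family of generating functions that satisfy linear equations.
In this paper we find such a family for the $*$--moments of the quasi--nilpotent
DT--operator $T$ of Dykema and Haagerup~\cite{DH}.

Let $T_d$ be a strictly upper triangular $d\times d$ matrix whose entries
$g_{ab}$, $a<b$, are independent standard complex gaussian variables scaled so
that $\Eb|g_{ab}|^2=1/d$. The operator $T$ lies in a von Neumann algebra with a
trace $\tau$, and its $*$--moments are by definition
\[
\tau\big(W(T,T^*)\big)=\lim_{d\to\infty}\frac1d\,\Eb\Tr W(T_d,T_d^*),
\]
for all words $W$. For integers $k_i,\ell_i\ge0$, put $m=k_1+\dots+k_n$ and
\[
N(k_1,\ell_1,\dots,k_n,\ell_n)
=(m+1)!\;\tau\big((T^*)^{k_1}T^{\ell_1}\cdots(T^*)^{k_n}T^{\ell_n}\big).
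\]
These numbers vanish unless also $\ell_1+\dots+\ell_n=m$. Their generating
function is
\[
F_n(z_1,w_1,\dots,z_n,w_n)=\sum_{k_i,\ell_i\ge0}
N(k_1,\ell_1,\dots,k_n,\ell_n)\,z_1^{k_1}w_1^{\ell_1}\cdots z_n^{k_n}w_n^{\ell_n}.
\]
Dykema and Yan~\cite[Theorem 2.6]{DY} showed that for $n\ge2$ the series $F_n$
is rational, being a finite sum of terms
\begin{equation}
\label{eq:form}
\frac{z_{i_1}\cdots z_{i_k}\,w_{j_1}\cdots w_{j_k}}{(1-u_1)\cdots(1-u_\ell)},
\qquad 2\le\ell\le n,\quad 0\le k\le\ell-1,
\end{equation}
where $u_t=\sum_iz_iw_{\pi_t(i)}$ for distinct permutations $\pi_1,\dots,\pi_\ell$.

Their proof, the only one we know of, begins with a recursion for the moments
from~\cite{DH}. They extend it to zero exponents by a case analysis and convert
it into a nonlinear recursion for $F_n$, which involves a binomially weighted
product $\odot$. They then compute $\odot$--products of rational functions by
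means of an exponential transform, partial fractions and a divisibility argument.

The proof given here uses none of these steps. The coefficients of $F_n$ count
walks around labelled trees. Removing the largest vertex breaks a tree into a
forest, and the need for $\odot$ comes from counting the pieces separately. If
we count forests from the start, the recursion is linear, and one bijection
proves it for all exponents. Solving it exhibits the terms~\eqref{eq:form}
explicitly and shows that one can always take $k=\ell-2$. Nothing is assumed
beyond the definition of $T$.

Several ingredients have appeared before. Proposition~\ref{prop:tours} is a form
of~\cite[Lemma 2.4]{DH}, and we include its proof, which is Wigner's
argument~\cite{W}. Labelled trees are used to study special moments of $T$
in~\cite{S2}, \cite{C} and~\cite{L}; the formula for $\tau(((T^*)^kT^k)^n)$
conjectured in~\cite{DH} was proved by \'Sniady~\cite{S1} (see also~\cite{AH}).
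Removal of an extreme vertex is a classical device in the enumeration of trees.
The work closest to our method is that of Eynard and Prats Ferrer~\cite[\S5]{EP},
who evaluate gaussian integrals over triangular matrices of finite size as
products of transfer matrices indexed by permutations. From them we borrow the
ideas of indexing the unknowns by permutations and of adding an extra term for
each cycle of length one. Theorem~\ref{thm:recur} may be regarded as a planar,
enumerative counterpart of their formula. A related expansion over planar
permutations, for the two--matrix model, is due to Eynard and Orantin~\cite{EO}.

In~\S\ref{sec:forests}, the moments are interpreted combinatorially and the
forests are defined. In~\S\ref{sec:genfun}, the linear recursion and the
rationality theorem are proved. In~\S\ref{sec:odot}, which is not needed for
rationality, the $\odot$--recursion of~\cite{DY} is recovered as a corollary.

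\section{Tours and forests}
\label{sec:forests}

We write $[p]=\{1,\dots,p\}$, with $[0]=\emptyset$.

\begin{defi}
A \emph{tour} is a closed walk on a tree that crosses every edge exactly once in
each direction. The vertices are positive integers, so every step goes either
\emph{up} or \emph{down}. The walk has a specified starting vertex, and a single
vertex is a tour with no steps.
\end{defi}

\begin{prop}
\label{prop:tours}
$N(k_1,\ell_1,\dots,k_n,\ell_n)$ is the number of tours with vertex set $[m+1]$
that take $k_1$ steps down, then $\ell_1$ steps up, and so on, ending with
$\ell_n$ steps up.
\end{prop}

\begin{proof}
Expand the trace of $(T_d^*)^{k_1}T_d^{\ell_1}\cdots(T_d^*)^{k_n}T_d^{\ell_n}$ as
a sum over closed walks in $[d]$ with this pattern. For $a<b$, a step from $a$ to
$b$ contributes the factor $g_{ab}$, and a step from $b$ to $a$ contributes
$\overline{g_{ab}}$. The expectation of a term is zero unless each edge is
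crossed equally often in the two directions. A contributing walk therefore has
$2m$ steps, at most $m$ edges and at most $m+1$ vertices, and it has exactly
$m+1$ vertices if and only if it is a tour.

The $O(d^m)$ walks with at most $m$ vertices have expectation $O(d^{-m})$ each,
so they are negligible after division by $d$. Each tour has expectation $d^{-m}$,
and the number of tours is the same on each of the $\binom d{m+1}$ possible
vertex sets. Since $d^{-m-1}\binom d{m+1}\to1/(m+1)!$, the result follows.
\end{proof}

A monotone walk is determined by its direction and its set of vertices. So a tour
as above is recorded by the vertex sets $A_i$ and $B_i$ of its $i$th descent and
$i$th ascent, where $|A_i|=k_i+1$ and $|B_i|=\ell_i+1$. We now allow these $2n$
sets to form several tours, one for each cycle of a permutation.

\begin{defi}
\label{def:forest}
Let $\sigma$ be a permutation of $[n]$ and let $p\ge0$. A
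\emph{$\sigma$--forest of size $p$} is a family $(A_i,B_i)_{i\in[n]}$ of subsets
of $[p]$ such that each cycle $(i_1\,\cdots\,i_s)$ of $\sigma$ is of one of the
following two kinds.
\begin{enumerate}
\item[(i)] The cycle \emph{carries a tour}: for each $i$ in the cycle, $A_i$ and
$B_i$ are nonempty,
\[
\min A_i=\min B_i,\qquad\max B_i=\max A_{\sigma(i)},
\]
and going down through $A_{i_1}$, up through $B_{i_1}$, down through $A_{i_2}$,
\dots, up through $B_{i_s}$ gives a tour.
\item[(ii)] The cycle is \emph{vacant}: $s=1$ and $A_{i_1}=B_{i_1}=\emptyset$.
\end{enumerate}
We also require that the vertex sets of the tours partition $[p]$. The
\emph{weight} of the forest is $\prod_iz_i^{|A_i|}w_i^{|B_i|}$, and $H_\sigma$ is
the sum of the weights of all $\sigma$--forests of all sizes.
\end{defi}

Condition~(i) does not depend on which element of the cycle is written first. The
size of a forest is at most the degree of its weight, so $H_\sigma$ is a formal
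power series. Let $\gamma=(1\,2\,\cdots\,n)$. If $n\ge2$, a $\gamma$--forest is a
single tour, and Proposition~\ref{prop:tours} says that
\begin{equation}
\label{eq:HF}
H_\gamma=z_1w_1\cdots z_nw_n\,F_n.
\end{equation}

\begin{defi}
A \emph{cut} of $\sigma$ is a nonempty subset $J$ of one cycle of $\sigma$.
Breaking this cycle after each element of $J$ leaves $|J|$ \emph{arcs}, whose
last elements form $J$ and whose first elements form $\sigma(J)$. Let $\sigma_J$
be the permutation obtained from $\sigma$ by closing each arc into a cycle of its
own. Put
\[
c(\sigma,J)=\prod_{j\in J}z_{\sigma(j)}w_j,
\qquad
u_\sigma=\sum_{j=1}^nz_{\sigma(j)}w_j.
\]
\end{defi}

For instance, if $\sigma=(1\,2\,3\,4\,5)$ and $J=\{2,3,5\}$, then
$\sigma_J=(1\,2)(3)(4\,5)$. In general, $\sigma_J$ agrees with $\sigma$ outside
$J$ and has $|J|-1$ more cycles than $\sigma$. If $|J|=1$, then $\sigma_J=\sigma$.

\section{Generating functions}
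\label{sec:genfun}

\begin{thm}
\label{thm:recur}
For every permutation $\sigma$ of $[n]$,
\begin{equation}
\label{eq:recur}
(1-u_\sigma)H_\sigma=\delta_{\sigma,\id}+\sum_{|J|\ge2}c(\sigma,J)\,H_{\sigma_J},
\end{equation}
where $J$ ranges over the cuts of $\sigma$ with at least two elements.
\end{thm}

\begin{proof}
The cuts with one element contribute $u_\sigma H_\sigma$ to the sum
$\sum_Jc(\sigma,J)H_{\sigma_J}$ over all cuts. So we must show that this sum
equals $H_\sigma-\delta_{\sigma,\id}$. The term $\delta_{\sigma,\id}$ accounts
for the forest of size $0$, which exists only for $\sigma=\id$.

Given a $\sigma$--forest of size $p\ge1$, let $J=\{j:p\in B_j\}$. Since $p$ is
the largest vertex, we have $p\in A_i$ if and only if $i\in\sigma(J)$. Since $p$
lies on exactly one tour, $J$ is a cut. Deleting $p$ from all the sets divides
the weight by $c(\sigma,J)$. It remains to show that deletion is a bijection from
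the $\sigma$--forests of size $p$ with a given cut $J$ onto the
$\sigma_J$--forests of size $p-1$. Only the cycle containing $J$ is affected.

Let $(i_1,\dots,i_s)$ be an arc. Among its $2s$ sets, just $A_{i_1}$ and
$B_{i_s}$ contain $p$. If one of these is $\{p\}$, then so is the other set with
the same index, because $\min A_i=\min B_i$. This forces $s=1$, and deletion
leaves a vacant cycle. Otherwise no set becomes empty, and the arc describes a
portion $p,a,\dots,b,p$ of the tour that meets $p$ only at its ends. This portion
enters one branch of the tree at $p$, that is, one component of the tree with $p$
removed. The only edge into that branch is crossed once in each direction, so
$a=b$ and $a,\dots,b$ is a tour of the whole branch. After deletion, the cycle
$(i_1\,\cdots\,i_s)$ carries this tour. Each branch arises from exactly one arc,
so we obtain a $\sigma_J$--forest of size $p-1$.

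Conversely, take any $\sigma_J$--forest of size $p-1$ and insert $p$ into $B_j$
and $A_{\sigma(j)}$ for each $j\in J$. An arc that was vacant now has both sets
equal to $\{p\}$ and contributes no steps. An arc that carried a tour
$a,\dots,a$ now gives the walk $p,a,\dots,a,p$. These tours have disjoint vertex
sets, so the concatenated walk is a tour of the tree formed by joining $p$ to
their starting vertices. The result is a $\sigma$--forest of size $p$ with cut
$J$, and insertion and deletion are mutually inverse.
\end{proof}

\begin{examples}
\label{ex:small}
The identity has no cut with two or more elements, so $H_\id=1/(1-u_\id)$. For
$n=1$ we have $H_\id=1+z_1w_1F_1$, and hence $F_1=1/(1-z_1w_1)$. A transposition
has just one such cut, so
\[
H_{(a\,b)}=\frac{z_aw_az_bw_b}{(1-u_{(a\,b)})(1-u_\id)}.
\]
For $n=2$ this gives $F_2=1/\big((1-u_\gamma)(1-u_\id)\big)$. For $n=3$, the cuts
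$\{1,2,3\}$, $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$ of $\gamma$ give
\[
F_3=\frac1{(1-u_\gamma)(1-u_\id)}\bigg(1+\frac{z_1w_2}{1-u_{(1\,2)}}
+\frac{z_2w_3}{1-u_{(2\,3)}}+\frac{z_3w_1}{1-u_{(1\,3)}}\bigg).
\]
These agree with~\cite[Examples 2.5]{DY}.
\end{examples}

A \emph{chain} is a sequence of permutations $\gamma=\sigma_1,\dots,\sigma_\ell=\id$
together with cuts $J_t$ of $\sigma_t$, for $1\le t<\ell$, such that $|J_t|\ge2$
and $\sigma_{t+1}=(\sigma_t)_{J_t}$.

\begin{thm}
\label{thm:rat}
Let $n\ge2$. Then
\begin{equation}
\label{eq:chains}
F_n=\sum_{\text{\rm chains}}
\frac{c(\sigma_1,J_1)\cdots c(\sigma_{\ell-1},J_{\ell-1})\big/(z_1w_1\cdots z_nw_n)}
{(1-u_{\sigma_1})\cdots(1-u_{\sigma_\ell})}.
\end{equation}
The sum is finite, and each term has the form~\eqref{eq:form} with $k=\ell-2$.
In particular, $F_n$ is a rational function.
\end{thm}

\begin{proof}
Each permutation $\sigma_J$ on the right of~\eqref{eq:recur} has more cycles than
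$\sigma$. So repeated substitution, starting from $H_\gamma$, terminates, and
by~\eqref{eq:HF} it yields~\eqref{eq:chains}.

Along a chain the number of cycles increases strictly from $1$ to $n$. Thus
$2\le\ell\le n$, the permutations $\pi_t=\sigma_t^{-1}$ are distinct, and
$u_{\sigma_t}=\sum_iz_iw_{\pi_t(i)}$ is as required. Moreover
$\sum_t(|J_t|-1)=n-1$, so $\prod_tc(\sigma_t,J_t)$ consists of $n+\ell-2$ factors
$z_{\sigma_t(j)}w_j$. Each $j$ lies in some $J_t$, because
$\sigma_1(j)\ne\sigma_\ell(j)$, and for the first such $t$ we have
$\sigma_t(j)=\gamma(j)$. These $n$ first occurrences contribute
$\prod_jz_{\gamma(j)}w_j=z_1w_1\cdots z_nw_n$. The numerator
in~\eqref{eq:chains} is the product of the other $\ell-2$ factors.
\end{proof}

\section{The nonlinear recursion}
\label{sec:odot}

We finish by deriving the recursion~\cite[Theorem 2.4]{DY}. If $f$ is a power
series whose terms have even degree, let $f^{(p)}$ be its homogeneous part of
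degree $2p$. The product $\odot$ of~\cite{DY} is given by
\[
f_1\odot\dots\odot f_r=\sum_{p_1,\dots,p_r\ge0}
\binom{p_1+\dots+p_r}{p_1,\dots,p_r}f_1^{(p_1)}\cdots f_r^{(p_r)}.
\]
Put $\Ft_s=F_s$ for $s\ge2$, and $\Ft_1(z,w)=F_1(z,w)/(zw)$. Starting a tour at
the end of its first descent and reversing the order of the labels shows that
\begin{equation}
\label{eq:rot}
\Ft_s(z_1,w_1,\dots,z_s,w_s)=\Ft_s(w_1,z_2,\dots,w_s,z_1).
\end{equation}

\begin{cor}
Let $n\ge2$. Read the subscripts of the variables modulo $n$, and put
$j(r+1)=j(1)+n$. Then
\begin{multline*}
(1-z_1w_1-\dots-z_nw_n)F_n=\sum_{r=2}^n\ \sum_{1\le j(1)<\dots<j(r)\le n}\\
\bigodot_{t=1}^r\Big(w_{j(t)}z_{j(t+1)}\,
\Ft_{j(t+1)-j(t)}\big(w_{j(t)},z_{j(t)+1},w_{j(t)+1},\dots,z_{j(t+1)}\big)\Big).
\end{multline*}
\end{cor}

\begin{proof}
Let $J$ be a cut of $\gamma$. For each of its arcs $P=(a,\dots,b)$, put
\[
\Phi_P=z_aw_b\,\Ft_{|P|}(z_a,w_a,\dots,z_b,w_b).
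\]
By Proposition~\ref{prop:tours}, $\Phi_P^{(p)}$ equals
$z_aw_b/\prod_{i\in P}z_iw_i$ times the total weight of the forests of size $p$
for the single cycle $P$. (When $|P|=1$, use $F_1=1+z_aw_aF_1$, in which the term
$1$ is the vacant cycle.) A $\gamma_J$--forest amounts to one such forest for
each arc, of sizes $p_1,\dots,p_r$, together with a distribution of the labels
among the arcs. The multinomial coefficient counts these distributions. Since
$c(\gamma,J)=\prod_Pz_aw_b$, we obtain
\[
c(\gamma,J)H_{\gamma_J}=z_1w_1\cdots z_nw_n\bigodot_P\Phi_P.
\]
Hence~\eqref{eq:HF} and~\eqref{eq:recur} give
$(1-u_\gamma)F_n=\sum_{|J|\ge2}\bigodot_P\Phi_P$. Now substitute $z_i\mapsto w_i$
and $w_i\mapsto z_{i+1}$. This fixes $F_n$, by~\eqref{eq:rot}, and turns
$u_\gamma$ into $\sum_iz_iw_i$. It turns the $\Phi_P$ into the stated factors,
with $\{j(1),\dots,j(r)\}=\gamma(J)$.
\end{proof}

In~\cite{DY} the factor with $t=r$ is written with its arguments starting at
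$z_1$, which by~\eqref{eq:rot} makes no difference.

\begin{thebibliography}{99}

\bibitem{AH}
L.~Aagaard and U.~Haagerup,
\emph{Moment formulas for the quasi-nilpotent DT-operator},
arXiv:math/0406170.

\bibitem{C}
D.~Cheliotis,
\emph{Triangular random matrices and biorthogonal ensembles},
arXiv:1404.4730.

\bibitem{DH}
K.~Dykema and U.~Haagerup,
\emph{DT-operators and decomposability of Voiculescu's circular operator},
Amer. J. Math. \textbf{126} (2004), 121--189; arXiv:math/0205077.

\bibitem{DY}
K.~Dykema and C.~Yan,
\emph{Generating functions for moments of the quasi-nilpotent DT-operator},
Adv. in Appl. Math. \textbf{30} (2003), 545--561; arXiv:math/0205089.
Statement numbers refer to the arXiv version.

\bibitem{EO}
B.~Eynard and N.~Orantin,
\emph{Mixed correlation functions in the 2-matrix model, and the Bethe Ansatz},
arXiv:hep-th/0504029.

\bibitem{EP}
B.~Eynard and A.~Prats Ferrer,
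\emph{2-matrix versus complex matrix model, integrals over the unitary group as
triangular integrals},
arXiv:hep-th/0502041.

\bibitem{L}
R.~Lenczewski,
\emph{Random matrices, continuous circular systems and the triangular operator},
arXiv:1804.02065.

\bibitem{S1}
P.~\'Sniady,
\emph{Multinomial identities arising from free probability theory},
J. Combin. Theory Ser. A \textbf{101} (2003), 1--19; arXiv:math/0202077.

\bibitem{S2}
P.~\'Sniady,
\emph{Generalized Cauchy identities, trees and multidimensional Brownian motions.
Part I: bijective proof of generalized Cauchy identities},
arXiv:math/0412043.

\bibitem{W}
E.~P.~Wigner,
\emph{Characteristic vectors of bordered matrices with infinite dimensions},
Ann. of Math. \textbf{62} (1955), 548--564.

\end{thebibliography}

\end{document}
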